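\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin=3cm,hmargin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\tr}{\mathbf{t}}

\title{{\bf A bijective proof of the identities for the\\ greedy independent set on Cayley trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contat proved that the size of the greedy independent set on a uniform Cayley tree is distributed as the number of vertices at even height and, up to a correction of $0$ or $1$, as the size of its own complement. We obtain both identities from one operation on trees, in which the two ends of an edge exchange their children. The exact law and the mean of the correction then follow by double counting. The proofs are elementary and self-contained.
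\end{abstract}

\begin{figure}[!h]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=2pt},s/.style={v,fill=black!25}]
\begin{scope}
\node[s] (a8) at (0,0) {8};
\node[v] (a2) at (-1.5,1) {2};
\node[v] (a3) at (-0.5,1) {3};
\node[v] (a7) at (0.5,1) {7};
\node[v] (a4) at (1.5,1) {4};
\node[s] (a6) at (-1.5,2) {6};
\node[s] (a1) at (1,2) {1};
\node[s] (a5) at (2,2) {5};
\draw (a8)--(a3) (a8)--(a7) (a8)--(a4) (a2)--(a6) (a4)--(a5);
\draw[line width=2.2pt] (a8)--(a2) (a4)--(a1);
\end{scope}
\draw[->] (3,1)--(4.3,1) node[midway,above] {$\Phi$};
\begin{scope}[xshift=7cm]
\node[v] (b8) at (0,0) {8};
\node[s] (b2) at (-0.8,1) {2};
\node[s] (b6) at (0.8,1) {6};
\node[v] (b3) at (-1.8,2) {3};
\node[v] (b7) at (-0.8,2) {7};
\node[v] (b4) at (0.2,2) {4};
\node[s] (b1) at (-0.3,3) {1};
\node[s] (b5) at (0.7,3) {5};
\draw (b2)--(b3) (b2)--(b7) (b2)--(b4) (b8)--(b6) (b4)--(b5);
\draw[line width=2.2pt] (b8)--(b2) (b4)--(b1);
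\end{scope}
\end{tikzpicture}
\caption{Left: a tree rooted at $8$, with its vertices at even height shaded and its two pairs in bold. Right: the tree obtained by swapping the pair $(2,8)$, with its greedy independent set shaded.}
\label{fig:swap}
\end{figure}

\section{Introduction}

Go through the vertices of a finite graph in a uniform random order, and keep each vertex unless one of its neighbours has already been kept. The kept vertices form the \emph{greedy independent set}. We take for the graph a uniform \emph{Cayley tree} $\mathcal T_n$, that is, a uniform tree on $[n]=\{1,\dots,n\}$, and write $G_n$ for the size of this set.

Krivelevich, M\'esz\'aros, Michaeli and Shikhelman \cite{KMMS} showed by a local limit argument that $G_n/n$ tends to $1/2$ in probability. Contat \cite[Theorems 1 and 2]{Contat} explained this constant by two exact identities, and the purpose of this note is to give a short proof of both. For the first, root $\mathcal T_n$ at an independent uniform vertex, call the result $\mathcal T_n^\bullet$, and let $H_n$ count its vertices at even height.

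\begin{theorem}[Contat]\label{thm:height}
The variables $G_n$ and $H_n$ are equal in law, and for $1\le k\le n-1$,
\begin{equation}\label{eq:law}
\mathbb P(G_n=k)=\mathbb P(H_n=k)=\binom nk\frac{k^{n-k}(n-k)^{k-1}}{n^{n-1}}.
\end{equation}
\end{theorem}

The law of $G_n$ was found independently by Panholzer \cite{Panholzer}. The proof in \cite{Contat} represents $\mathcal T_n^\bullet$ as a conditioned Galton--Watson tree, and uses the Markov branching property and invariance under rerooting to show that $G_n$ and $H_n$ satisfy the same distributional recursion. Formula \eqref{eq:law} is then deduced from a result on two-type Galton--Watson trees \cite{FK}. We use instead a non-recursive bijection on trees, shown in Figure~\ref{fig:swap}, and a direct count. The second identity compares the greedy set with its complement.

\begin{theorem}[Contat]\label{thm:sym}
One can define, jointly with $G_n$, a $\{0,1\}$-valued variable $\mathcal E_n$ such that
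\[
G_n\overset{(d)}=(n-G_n)+\mathcal E_n
\qquad\text{and}\qquad
\lim_{n\to\infty}\mathbb P(\mathcal E_n=1)=\frac14 .
\]
\end{theorem}

In \cite{Contat} this has a separate and longer proof, through a Markovian exploration of $\mathcal T_n$, a five-dimensional Markov chain and a fluid limit. Here it comes from the same operation as Theorem~\ref{thm:height}, and we also get a closed formula \eqref{eq:integral} for $\mathbb P(\mathcal E_n=1)$.

The idea is to attach to each tree a matching, whose edges we call pairs. The greedy set, the set of vertices at even height and (except possibly at the root) the complement of the greedy set all obey the same rule: they contain one end of each pair, and they contain an unpaired vertex exactly when they do not contain its parent. They differ only in which end of each pair they choose. Letting the two ends of a pair exchange their children reverses this choice and leaves the matching unchanged.

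\paragraph{Sources of the ingredients.} The pairs are implicit in \cite[Section 4.1]{Contat}, where the greedy algorithm is run by looking only at the parent of the current vertex. Lemma~\ref{lem:greedy} is a static form of that observation, and our $\mathcal E_n$ is the variable used in that paper. What we add is the swap and the two bijections built from it; we know of no earlier bijective proof of either identity. Proving equidistribution by commuting involutions is a classical method, going back at least to Foata and Strehl \cite{FS}. The double counting in Lemma~\ref{lem:count} is Pitman's \cite{Pitman}, and we use it to rederive classical formulas of Scoins \cite{Scoins} and of Meir and Moon \cite{MM}. For a bijective treatment of the \emph{maximum} independent set, see W\"astlund \cite{Wastlund}. None of these works is needed to check the proofs.

\section{Greedy independent sets and vertices at even height}\label{sec:height}

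In this section we prove Theorem~\ref{thm:height}. Renaming the vertices of $\mathcal T_n$ by their rank in the random order leaves the tree uniform, and the last vertex in that order can serve as the uniform root. We may therefore inspect the vertices in the order $1,\dots,n$ and root the tree at $n$. Let $\mathbb T_n$ be the set of trees on $[n]$, rooted at $n$. For $\tr\in\mathbb T_n$, write $p(u)$ for the parent of $u\neq n$, $I(\tr)$ for the greedy set and $E(\tr)$ for the set of vertices at even height. Thus $G_n=|I(\mathcal T_n)|$ and $H_n=|E(\mathcal T_n)|$.

\subsection{Pairs and swaps}

Given $\tr\in\mathbb T_n$, perform the following step for $u=1,\dots,n-1$ in turn:
\begin{center}
\emph{if $u<p(u)$ and neither $u$ nor $p(u)$ is paired yet, form the pair $(u,p(u))$.}
\end{center}
In a pair, we call the child \emph{small} and the parent \emph{large}. A vertex that is never paired is \emph{single}.

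\begin{definition}
A set $S\subseteq[n]$ is \emph{alternating} for $\tr$ if
\begin{itemize}
\item[(a)] it contains exactly one vertex of each pair, and
\item[(b)] a single vertex belongs to $S$ if and only if it has no parent in $S$.
\end{itemize}
\end{definition}

In particular the root belongs to $S$ if it is single. Every choice of one vertex in each pair extends to a unique alternating set, since (b) decides the single vertices in order of increasing height. Clearly $E(\tr)$ is alternating.

\begin{lemma}\label{lem:greedy}
The alternating set $S$ that contains all the small vertices is $I(\tr)$.
\end{lemma}

\begin{proof}
No vertex of $S$ has its parent in $S$, so $S$ is independent. Moreover, every $u\notin S$ has a neighbour in $S$ with a lower label. If $u$ is large, take its partner. If $u$ is single, take its parent $w$, which lies in $S$: if we had $w>u$, then $w$, not being large, would still be unpaired at step $u$, and the pair $(u,w)$ would be formed. By induction on the label, these two properties show that the greedy algorithm keeps exactly the vertices of $S$.
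\end{proof}

To \emph{swap} a pair $(v,w)$, give the children of $v$ to $w$, and the children of $w$ other than $v$ to $v$. This moves subtrees from one end of the edge $vw$ to the other, so the result is again in $\mathbb T_n$. For a set $P$ of pairs of $\tr$, let $\tr^P$ be the tree obtained by swapping each of them, and let $\pi_P$ be the permutation of $[n]$ that exchanges the two vertices of each pair in $P$ and fixes the rest. The parent of $u\ne n$ in $\tr^P$ is
\begin{equation}\label{eq:parent}
p^P(u)=\begin{cases}p(u)&\text{if $u$ is small in $\tr$,}\\ \pi_P(p(u))&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:swap}
The trees $\tr$ and $\tr^P$ have the same pairs, and $(\tr^P)^P=\tr$. If $S$ is alternating for $\tr$, then $\pi_P(S)$ is alternating for $\tr^P$.
\end{lemma}

\begin{proof}
Call a vertex \emph{free} at step $u$ if its label is at least $u$ and it was not paired at an earlier step. Step $u$ forms a pair exactly when $u$ and its parent are both free. Now the two vertices of a pair $(v,w)$ of $\tr$ are free at the same steps, namely $1,\dots,v$, and $p^P(u)$ is either $p(u)$ or its partner. So if the pairings of $\tr$ and $\tr^P$ agree before step $u$, then this step forms a pair in both trees or in neither. If it does, the pair is the same by \eqref{eq:parent}. Hence the pairs coincide, and \eqref{eq:parent} gives $(\tr^P)^P=\tr$.

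Property (a) clearly passes to $\pi_P(S)$. So does (b), because a single vertex is fixed by $\pi_P$ and its parent, if any, is replaced by its image under $\pi_P$.
\end{proof}

\begin{proof}[Proof of the first half of Theorem \ref{thm:height}]
Let $P$ be the set of pairs of $\tr$ whose large vertex lies in $E(\tr)$, and put $\Phi(\tr)=\tr^P$. The set $\pi_P(E(\tr))$ contains all the small vertices, and it is alternating for $\Phi(\tr)$ by Lemma~\ref{lem:swap}. By Lemma~\ref{lem:greedy},
\begin{equation}\label{eq:phi}
I(\Phi(\tr))=\pi_P(E(\tr)).
\end{equation}
A pair belongs to $P$ if and only if, in $\tr$, its large vertex has no parent in $E(\tr)$. By \eqref{eq:parent} and \eqref{eq:phi}, this says that in $\Phi(\tr)$ its large vertex has no parent in $I(\Phi(\tr))$. So $\Phi(\tr)$ determines $P$, and hence $\tr=\Phi(\tr)^P$. Thus $\Phi$ is a bijection of the finite set $\mathbb T_n$ with $|I(\Phi(\tr))|=|E(\tr)|$, and $G_n$ has the law of $H_n$.
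\end{proof}

\subsection{The exact law}

In this subsection the root of a tree may be any vertex. The following lemma is Pitman's proof of Cayley's formula \cite{Pitman}, with the parents restricted to a given set.

\begin{lemma}\label{lem:count}
Fix a forest of $m$ rooted trees on $[n]$ and a nonempty set $W\subseteq[n]$. Exactly $|W|^{m-1}$ rooted trees can be obtained by giving each root of the forest but one a parent in $W$.
\end{lemma}

\begin{proof}
Add the new edges one at a time. When $i$ trees remain, choose $w\in W$, then choose one of the $i-1$ trees not containing $w$ and make its root a child of $w$. There are $|W|^{m-1}(m-1)!$ sequences of choices. Each tree to be counted arises from $(m-1)!$ of them, one for each ordering of its new edges.
\end{proof}

\begin{proof}[Proof of the second half of Theorem \ref{thm:height}]
By Lemma~\ref{lem:count} there are $n^{n-1}$ rooted trees on $[n]$, and $\mathcal T_n^\bullet$ is uniform among them. To build one with $k$ vertices at even height, choose the set $S$ of these vertices in $\binom nk$ ways. Give every vertex outside $S$ a parent in $S$, in $k^{n-k}$ ways. This makes a forest of $k$ stars rooted in $S$, which must be completed using parents outside $S$. By Lemma~\ref{lem:count} there are $(n-k)^{k-1}$ ways to do so, and \eqref{eq:law} follows.
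\end{proof}

\section{The greedy independent set and its complement}\label{sec:sym}

We now prove Theorem~\ref{thm:sym} by swapping all the pairs. For $\tr\in\mathbb T_n$, let $\varepsilon(\tr)$ be $1$ if the root $n$ is single and $0$ otherwise, and set $\mathcal E_n=\varepsilon(\mathcal T_n)$.

\begin{proof}[Proof of the first half of Theorem \ref{thm:sym}]
Let $J$ be the complement of $I(\tr)$, with the root added if it is single. A single root lies in $I(\tr)$, so $|J|=n-|I(\tr)|+\varepsilon(\tr)$. We claim that $J$ is alternating. Property (a), and property (b) away from the root, are preserved by taking complements. Adding a single root restores (b) there. It affects no other single vertex, since a single child of a single root would have been paired with it.

Let $P$ be the set of all pairs of $\tr$, and put $\Psi(\tr)=\tr^P$. Since $J$ contains all the large vertices, Lemmas~\ref{lem:greedy} and~\ref{lem:swap} give $I(\Psi(\tr))=\pi_P(J)$. Hence
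\[
|I(\Psi(\tr))|=n-|I(\tr)|+\varepsilon(\tr).
\]
By Lemma~\ref{lem:swap} the map $\Psi$ is an involution of $\mathbb T_n$, so $\Psi(\mathcal T_n)$ is uniform and the identity in law follows.
\end{proof}

\begin{proof}[Proof of the second half of Theorem \ref{thm:sym}]
Taking expectations in that identity and using Theorem~\ref{thm:height}, we get $\mathbb P(\mathcal E_n=1)=\mathbb E[H_n-(n-H_n)]$. This is the alternating sum of the expected numbers of vertices at heights $0,1,2,\dots$ in $\mathcal T_n^\bullet$.

A vertex has height at least $j$ exactly when it starts a (necessarily unique) sequence of $j+1$ distinct vertices, each the child of the next. A given sequence, together with the remaining isolated vertices, is a forest of $n-j$ rooted trees, so by Lemma~\ref{lem:count} it occurs with probability $n^{-j}$. The expected number of vertices of height at least $j$ is therefore $a_j=n(n-1)\cdots(n-j)/n^j$, and for height exactly $j$ it is $a_j-a_{j+1}=(j+1)!\binom{n-1}{j}n^{-j}$. Writing $(j+1)!=\int_0^\infty x^{j+1}e^{-x}\,dx$, we obtain
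\begin{equation}\label{eq:integral}
\mathbb P(\mathcal E_n=1)=\sum_{j=0}^{n-1}(j+1)!\binom{n-1}{j}\Bigl(-\frac1n\Bigr)^j=\int_0^\infty x\Bigl(1-\frac xn\Bigr)^{n-1}e^{-x}\,dx .
\end{equation}
Since $|1-y|\le e^{y/2}$ for $y\ge0$, the integrand is at most $xe^{-x/2}$ in absolute value. By dominated convergence the integral tends to $\int_0^\infty xe^{-2x}\,dx=1/4$.
\end{proof}

\end{document}
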